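\documentclass[preprint,11pt]{elsarticle}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\biboptions{sort&compress}

\begin{document}

\begin{frontmatter}

\title{The 2D $\kappa$-Dirac oscillator to all orders in the deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The 2D $\kappa$-Dirac oscillator has been solved only to first order in
$\varepsilon=1/\kappa$, where its levels are real and infinitely
degenerate.
In this Letter the untruncated equation is reduced, in each partial wave,
to a Jacobi matrix, or equivalently to a confluent Heun equation.
This gives an exact quantization condition, the wave functions, and the
expansion of every level to all orders with a controlled remainder.
Neither first-order property survives.
The degeneracy of the excited levels is lifted at order $\varepsilon^{2}$,
and antiparticle levels become complex in windows of $\varepsilon$ that
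accumulate at zero, although their expansions are real.
The excited particle energies obey the sharp bound
$E<\kappa\ln(\kappa^{2}/m\omega)$.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:introduction}

The Dirac oscillator \cite{Ito,MS} is one of the few relativistic
bound-state problems that can be solved completely.
Its planar version is equivalent to the Jaynes-Cummings model of quantum
optics \cite{Bermudez}, and its one-dimensional version has been realized
with microwave resonators \cite{Franco}.
For a particle of mass $m$ and a frequency $\omega$, it is defined by the
substitution
\begin{equation}\label{eq:prescription}
  p_{i}\rightarrow\pi_{i}=p_{i}-im\omega\beta r_{i}.
\end{equation}

This makes it a convenient probe of deformed relativistic symmetries, such
as the $\kappa$-Poincar\'e-Hopf algebra \cite{LRNT,LNR}.
The corresponding Dirac equation was found by Nowicki, Sorace and Tarlini
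\cite{NST}, and it is usually truncated at first order in
$\varepsilon=1/\kappa$, following Ref.~\cite{BMT}.
The oscillator coupling was introduced into it in
Refs.~\cite{Ndimubandi,ASFR}.
In two dimensions, Andrade and Silva \cite{AS} obtained
\begin{equation}\label{eq:AS}
  E=\pm\sqrt{m^{2}+4m\omega N}-2\varepsilon m\omega N,
  \qquad N=n+\tfrac{1}{2}(|l|-sl),
\end{equation}
where $n$, $l$ and $s=\pm1$ are the radial, angular and spin quantum
numbers.
They concluded that the deformation preserves the infinite degeneracy.
A magnetic field was added in Ref.~\cite{Chargui}, and Ref.~\cite{Uhdre}
used the reality of the levels \eqref{eq:AS} to treat the model as
quasi-Hermitian.
Both works are also of first order.
Spectra without expansion in the deformation are known for other wave
equations: the Dirac oscillator in linear-fractional doubly special
relativity \cite{JB}, and the Landau problem in Poisson gauge theory on
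$\kappa$-Minkowski space, which has a highest level \cite{HK}.
To our knowledge, the model of Ref.~\cite{AS} has not been solved beyond
first order.

The goal of this Letter is to solve it without truncation.
We find that Eq.~\eqref{eq:AS} is the beginning of an asymptotic series,
whose next term removes the degeneracy.
We also find properties that no order of this series reveals: a maximal
energy, a ladder of additional levels, and complex antiparticle energies at
arbitrarily small deformation.

Section~\ref{sec:usual} recalls the undeformed oscillator in operator form.
Section~\ref{sec:exact} derives the exact quantization condition and its
consequences, first for arbitrary $\varepsilon$ and then for small
$\varepsilon$.
Section~\ref{sec:conclusions} contains the conclusions.

\section{The 2D Dirac oscillator}
\label{sec:usual}

We use the representation of Ref.~\cite{AS},
$\beta=\gamma_{0}=\sigma_{z}$, $\beta\gamma_{1}=\sigma_{x}$,
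$\beta\gamma_{2}=s\sigma_{y}$, and take $m,\omega,\varepsilon>0$.
With $a_{i}=(m\omega r_{i}+ip_{i})/\sqrt{2m\omega}$, the chiral
annihilation operators \cite{Bermudez} are
\begin{equation}
  a=\frac{a_{x}+isa_{y}}{\sqrt2},\qquad b=\frac{a_{x}-isa_{y}}{\sqrt2},
  \qquad sL_{z}=b^{\dagger}b-a^{\dagger}a.
\end{equation}
The operator $\pi_{i}$ equals $-i\sqrt{2m\omega}\,a_{i}$ on the upper
component of the spinor and $i\sqrt{2m\omega}\,a_{i}^{\dagger}$ on the lower
one.
Hence
\begin{equation}\label{eq:blocks}
  \beta\gamma_{i}\pi_{i}=2\sqrt{m\omega}
  \begin{pmatrix}0&ia^{\dagger}\\-ia&0\end{pmatrix},\qquad
  \pi_{i}\pi_{i}=-4m\omega
  \begin{pmatrix}ab&0\\0&a^{\dagger}b^{\dagger}\end{pmatrix}.
\end{equation}
Writing $\psi=(\psi_{1},-i\psi_{2})^{T}$, the undeformed equation reads
\begin{equation}
  (E-m)\psi_{1}=2\sqrt{m\omega}\,a^{\dagger}\psi_{2},\qquad
  (E+m)\psi_{2}=2\sqrt{m\omega}\,a\psi_{1}.
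\end{equation}

Both operators in Eq.~\eqref{eq:blocks} conserve the total angular momentum.
We label the partial waves by $\ell=sl\in\mathbb{Z}$ and expand in the Fock
states $|n_{a},n_{b}\rangle$,
\begin{equation}\label{eq:ansatz}
  \psi_{1}=\sum_{k\ge k_{0}}x_{k}|k,k+\ell\rangle,\qquad
  \psi_{2}=\sum_{k\ge k_{1}}z_{k}|k-1,k+\ell\rangle,
\end{equation}
where $k_{0}=\max(0,-\ell)$ and $k_{1}=\max(1,-\ell)$.
Without deformation, different values of $k$ decouple.
The value $k=0$ gives $E=m$ for every $\ell\ge0$, and each $k=N\ge k_{1}$
gives the two energies
\begin{equation}\label{eq:W}
  W=\pm\sqrt{m^{2}+4m\omega N}.
\end{equation}
They do not depend on $\ell$, which is the infinite degeneracy.

\section{The exact 2D $\kappa$-Dirac oscillator}
\label{sec:exact}

The full $\kappa$-Dirac equation \cite{NST,BMT} is $\mathcal{D}\psi=M\psi$,
with
\begin{equation}\label{eq:NST}
  \mathcal{D}=\gamma_{0}\left(\frac{\sinh\varepsilon P_{0}}{\varepsilon}
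  -\frac{\varepsilon}{2}P_{i}P_{i}\right)
  -e^{-\varepsilon P_{0}/2}\gamma_{i}P_{i},\qquad
  M=m\sqrt{1+\frac{\varepsilon^{2}m^{2}}{4}}.
\end{equation}
For a free particle
$\mathcal{D}^{2}=\mathcal{C}(1+\varepsilon^{2}\mathcal{C}/4)$, where
$\mathcal{C}=(2/\varepsilon)^{2}\sinh^{2}(\varepsilon P_{0}/2)-P_{i}P_{i}$
is the deformed mass Casimir.
Multiplying the equation by $e^{\varepsilon P_{0}/2}$ and dropping
$O(\varepsilon^{2})$ gives
\begin{equation}
  \Big\{\gamma_{0}P_{0}-\gamma_{i}P_{i}+\frac{\varepsilon}{2}
  \big[\gamma_{0}(P_{0}^{2}-P_{i}P_{i})-mP_{0}\big]\Big\}\psi=m\psi,
\end{equation}
which is the starting point of Ref.~\cite{AS}.
We make the same identifications as there, $P_{0}=E$ and $P_{i}=\pi_{i}$,
but in Eq.~\eqref{eq:NST}.
A complex number $E$ is called an eigenvalue if the resulting equation has a
nonzero square-integrable solution.

\subsection{Quantization condition and wave functions}

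By Eq.~\eqref{eq:blocks}, the equation is equivalent to
\begin{equation}\label{eq:system}
  (\alpha_{-}+ab)\psi_{1}=\nu a^{\dagger}\psi_{2},\qquad
  (\alpha_{+}+a^{\dagger}b^{\dagger})\psi_{2}=\nu a\psi_{1},
\end{equation}
where
\begin{equation}
  \alpha_{\pm}=\frac{\varepsilon^{-1}\sinh\varepsilon E\pm M}
  {2\varepsilon m\omega},\qquad
  \nu=\frac{e^{-\varepsilon E/2}}{\varepsilon\sqrt{m\omega}}.
\end{equation}
The quantization condition will involve only the two combinations
\begin{equation}\label{eq:qmu}
  q(E)=\alpha_{+}\alpha_{-}
  =\frac{\sinh^{2}\varepsilon E-\varepsilon^{2}M^{2}}
  {4\varepsilon^{4}m^{2}\omega^{2}},\qquad
  \mu(E)=\nu^{2}=\frac{e^{-\varepsilon E}}{\varepsilon^{2}m\omega}.
\end{equation}
The coefficient $\alpha_{-}$ vanishes at the deformed rest energy
\begin{equation}
  E_{0}=\frac{2}{\varepsilon}\operatorname{arcsinh}\frac{\varepsilon m}{2}.
\end{equation}
At this energy $\psi_{1}=|0,\ell\rangle$, $\psi_{2}=0$ is an exact solution
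for every $\ell\ge0$.
From now on we assume $q\ne0$.

Insert Eq.~\eqref{eq:ansatz} into Eq.~\eqref{eq:system}.
For $k\ge k_{1}$, put $u_{k}=\sqrt{k}\,x_{k}$ and $w_{k}=\sqrt{k}\,z_{k}$,
and define
\begin{equation}
  d_{k_{1}}=0,\qquad d_{k}=k+\ell\quad(k>k_{1}).
\end{equation}
The equations with $k\ge k_{1}$ become
\begin{equation}\label{eq:chain}
  \frac{\alpha_{-}}{\sqrt k}\,u_{k}+\sqrt{d_{k+1}}\,u_{k+1}=\nu w_{k},
  \qquad
  \frac{\alpha_{+}}{\sqrt k}\,w_{k}+\sqrt{d_{k}}\,w_{k-1}=\nu u_{k}.
\end{equation}
For $\ell\ge0$ there is one more equation,
$\alpha_{-}x_{0}+\sqrt{\ell+1}\,x_{1}=0$, which only fixes $x_{0}$.
Eliminating $w$ gives
\begin{equation}\label{eq:recu}
  \alpha_{+}\sqrt{\frac{d_{k+1}}{k}}\,u_{k+1}
  +\Big(d_{k}+\frac{q}{k}-\mu\Big)u_{k}
  +\alpha_{-}\sqrt{\frac{d_{k}}{k-1}}\,u_{k-1}=0,
\end{equation}
with the last term absent for $k=k_{1}$.
The solution is unique up to a factor.

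The off-diagonal coefficients in Eq.~\eqref{eq:recu} are bounded, while the
diagonal one grows like $k$.
Fix any $\Lambda>0$.
If $|u_{k}|\ge|u_{k-1}|/\Lambda$ at one sufficiently large $k$, then
$|u_{k+1}/u_{k}|$ is of order $k$, and the inequality propagates to all
larger $k$.
Therefore
\begin{equation}\label{eq:dichotomy}
  \text{either}\quad u_{k+1}/u_{k}\to0\qquad\text{or}\quad
  u_{k+1}/u_{k}\sim-k/\alpha_{+}.
\end{equation}
The spinor is square integrable exactly in the first case, so no boundary
condition has to be chosen.
Moreover, square summability is not affected by the rescaling
$u_{k}\to(\alpha_{-}/\sqrt q)^{k}u_{k}$.
This rescaling turns Eq.~\eqref{eq:recu} into $J(q)u=\mu u$, where $J(q)$ is
the symmetric tridiagonal matrix with entries
\begin{equation}\label{eq:J}
  J_{kk}=A_{k}=d_{k}+\frac{q}{k},\qquad
  J_{k,k+1}=B_{k}=\sqrt{\frac{q\,d_{k+1}}{k}},\qquad k\ge k_{1}.
\end{equation}
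It is a bounded perturbation of $\operatorname{diag}(d_{k})$, so its
spectrum is discrete.

To obtain the wave functions, set
$x_{k}=(-\alpha_{+})^{-k}\sqrt{k!\,(k+\ell)!}\,f_{k}$ in the equation
$(\alpha_{+}+a^{\dagger}b^{\dagger})(\alpha_{-}+ab)\psi_{1}
=\mu a^{\dagger}a\psi_{1}$, which follows from Eq.~\eqref{eq:system}.
This gives
\begin{equation}\label{eq:recf}
  (k+1)(k+\ell+1)f_{k+1}=\big[q+k(k+\ell-\mu)\big]f_{k}-qf_{k-1},
\end{equation}
with $f_{k_{0}-1}=0$ and $f_{k_{0}}=1$.
Equivalently, $F(\zeta)=\sum_{k}f_{k}\zeta^{k}$ solves the reduced confluent
Heun equation
\begin{equation}\label{eq:heun}
  (1-\zeta)\big[\zeta F''+(\ell+1)F'-qF\big]+\mu\zeta F'=0.
\end{equation}
In the first case of Eq.~\eqref{eq:dichotomy}, $F$ is entire.
In the second, $f_{k+1}/f_{k}\to1$ and its radius of convergence is $1$.
A criterion of this type is familiar from the Rabi model
\cite{Schweber,Braak}.
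Writing the Fock states as Laguerre functions, we arrive at the exact
solution.

\medskip\noindent\textbf{Result 1.}
\emph{A complex number $E$ with $q(E)\ne0$ is an eigenvalue in the partial
wave $\ell$ if and only if
\begin{equation}\label{eq:quantization}
  \mu(E)\in\operatorname{spec}J\big(q(E)\big),
\end{equation}
or, equivalently, if and only if $F$ is entire.
The eigenfunction is unique up to a factor.
With $\rho=m\omega r^{2}$, its upper component is
\begin{equation}\label{eq:wave}
  \psi_{1}=e^{il\phi}\rho^{|l|/2}e^{-\rho/2}
  \sum_{n=0}^{\infty}\frac{n!\,f_{k_{0}+n}}{\alpha_{+}^{\,n}}\,
  L_{n}^{(|l|)}(\rho),
\end{equation}
and the first of Eqs.~\eqref{eq:chain} gives the lower one.}

\subsection{The spectrum at arbitrary deformation}

For real $E$ with $|E|>E_{0}$ we have $q>0$.
Then $J$ is self-adjoint, with simple eigenvalues
$\mu_{0}<\mu_{1}<\cdots$.
It factorizes as
\begin{equation}
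  J=Q^{T}Q,\qquad (Qu)_{k}=\sqrt{q/k}\,u_{k}+\sqrt{d_{k+1}}\,u_{k+1}.
\end{equation}
The kernel of $Q$ is spanned by one rapidly decreasing sequence, and $Q^{T}$
has no kernel.
Thus $\mu_{0}=0$, and $\mu_{1},\mu_{2},\ldots$ are the eigenvalues of
$QQ^{T}$.
Since $\mu(E)>0$, the levels are the zeros of
\begin{equation}
  h_{j}(E)=\mu_{j}\big(q(E)\big)-\mu(E),\qquad j\ge1.
\end{equation}
The eigenvalues are simple also at $q=0$, and the sign of $\sqrt q$ can be
removed by $u_{k}\to(-1)^{k}u_{k}$.
Each $\mu_{j}$ is therefore analytic and even in $\sqrt q$, hence analytic
for $q\ge0$ \cite{Kato}.

We need three bounds.
The first uses an intertwining relation of the kind known for birth-death
processes \cite{CJ}.
Let $J_{t}=Q_{t}^{T}Q_{t}$ be obtained by replacing $q/k$ with $q/(k+t)$,
for $t=0,1,\ldots$.
Comparing entries, one finds
\begin{equation}
  Q_{t}Q_{t}^{T}=J_{t+1}
  +\operatorname{diag}\Big(d_{k+1}-d_{k}+\frac{q}{(k+t)(k+t+1)}\Big).
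\end{equation}
Every entry of the diagonal matrix exceeds $1$.
The min-max principle gives $\mu_{j}(J_{t})>1+\mu_{j-1}(J_{t+1})$, and by
induction
\begin{equation}\label{eq:b1}
  \mu_{j}(q)>j\qquad(j\ge1,\ q>0).
\end{equation}
Next, let $\ell<0$, so that $\mu_{j}(0)=j$.
On the first $j+1$ basis vectors, $A_{k}\le j+q/|\ell|$ and
$B_{k}^{2}\le qj/|\ell|$.
The min-max principle then gives
\begin{equation}\label{eq:b2}
  \mu_{j}(q)\le j+\frac{q}{|\ell|}+2\sqrt{\frac{qj}{|\ell|}}\qquad(\ell<0).
\end{equation}
Finally, for $\ell\ge0$ the triangle inequality gives
$\|Q^{T}w\|\ge(\sqrt{\ell+2}-\sqrt q)\|w\|$, so
\begin{equation}\label{eq:b3}
  \sqrt{\mu_{1}(q)}\ge\sqrt{\ell+2}-\sqrt q\qquad(\ell\ge0).
\end{equation}

Fix a real $E$ with $|E|>E_{0}$.
By Eq.~\eqref{eq:b1}, $h_{j}(E)=0$ requires $j<\mu(E)$.
For these finitely many $j$, Eq.~\eqref{eq:b2} excludes all large negative
$\ell$, and Eq.~\eqref{eq:b3} excludes all large positive $\ell$.
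So $E$ occurs in finitely many partial waves.

Consider now the energies above $E_{0}$, and let
\begin{equation}\label{eq:Ebar}
  \bar E_{j}=\kappa\ln\frac{\kappa^{2}}{jm\omega}
\end{equation}
be the solution of $\mu(E)=j$.
By Eq.~\eqref{eq:b1}, $h_{j}>0$ for $E\ge\bar E_{j}$.
Only the indices with $\bar E_{j}>E_{0}$ can contribute, and for each of
them the analytic function $h_{j}$ has finitely many zeros in
$[E_{0},\bar E_{j}]$.
Since $q$ and $\mu$ are bounded on $[E_{0},\bar E_{1}]$,
Eq.~\eqref{eq:b3} leaves only finitely many $\ell\ge0$.
For $\ell<0$ we have $h_{j}(E_{0})=j-\mu(E_{0})<0$, so $h_{j}$ does vanish
in $(E_{0},\bar E_{j})$.
By Eqs.~\eqref{eq:b1} and \eqref{eq:b2}, all its zeros there tend to
$\bar E_{j}$ as $\ell\to-\infty$.
This proves the following.

\medskip\noindent\textbf{Result 2.}
\emph{Let $\varepsilon>0$ be arbitrary.
The level $E_{0}$ is infinitely degenerate, but every real eigenvalue with
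$|E|>E_{0}$ has finite multiplicity.
Real eigenvalues above $E_{0}$ exist if and only if $\bar E_{1}>E_{0}$, and
then their supremum is
\begin{equation}
  E_{\max}=\kappa\ln\frac{\kappa^{2}}{m\omega},
\end{equation}
which is not attained.
Each partial wave contains finitely many of them, and only finitely many
partial waves with $\ell\ge0$ contain any.
Their accumulation points are exactly the numbers $\bar E_{j}>E_{0}$.}

\subsection{Expansion of the levels}

In the remainder, $\ell$, $N\ge k_{1}$ and the sign of $W$ in
Eq.~\eqref{eq:W} are fixed, and $\varepsilon\to0$.
Constants may depend on these data, on $m$ and $\omega$, and on the order
$K$ introduced below.
Both $q$ and $\mu$ are of order $\varepsilon^{-2}$, so we use
\begin{equation}
  y=\frac{q}{\mu}=\frac{e^{\varepsilon E}}{4m\omega}
  \Big(\frac{\sinh^{2}\varepsilon E}{\varepsilon^{2}}-M^{2}\Big),\qquad
  \eta=\frac1\mu=\varepsilon^{2}m\omega\,e^{\varepsilon E}.
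\end{equation}
At $\varepsilon=0$ and $E=W$ we have $y=N$ and
$\partial_{E}y=W/(2m\omega)\ne0$.

Truncate $J-\mu$ to $k\le N+K$ and eliminate all components except $u_{N}$.
The resulting Schur complement is $S_{K}=(\mu/N)\Phi_{K}$, where
\begin{equation}\label{eq:cf}
  \Phi_{K}=\Delta_{N}
  -\cfrac{\eta y\,g_{N+1}}{\Delta_{N+1}-
    \cfrac{\eta y\,g_{N+2}}{\Delta_{N+2}-\cdots}}
  -\cfrac{\eta y\,g_{N}}{\Delta_{N-1}-
    \cfrac{\eta y\,g_{N-1}}{\Delta_{N-2}-\cdots}},
\end{equation}
with $g_{k}=k(k+\ell)$ and $\Delta_{k}=y-k+\eta g_{k}$.
The first fraction ends at $\Delta_{N+K}$.
The second ends at $\Delta_{k_{0}}$ and is absent if $N=k_{0}$.
For $\ell\ge0$ its last step cancels the term $\eta g_{1}$ in $\Delta_{1}$,
as $d_{1}=0$ requires.

The function $\Phi_{K}$ is analytic near $(y,\eta)=(N,0)$ and equals $y-N$
at $\eta=0$.
By the implicit function theorem, $\Phi_{K}=0$ has a unique solution
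$y=N+y_{1}\eta+y_{2}\eta^{2}+\cdots$ there.
This in turn fixes a real energy $E^{(K)}$, analytic in $\varepsilon$, with
$E^{(K)}\to W$.
Since $\Phi_{K+1}-\Phi_{K}=O(\eta^{K+1})$, we have
\begin{equation}\label{eq:stab}
  E^{(K+1)}-E^{(K)}=O(\varepsilon^{2K+2}).
\end{equation}
For $K\ge2$, expanding Eq.~\eqref{eq:cf} gives
\begin{align}
  y_{1}&=-g_{N}-N(g_{N+1}-g_{N})=-N(3N+2\ell+1),\\
  y_{2}&=-g_{N+1}\big[(1+N)y_{1}+Ng_{N+1}+\tfrac12N^{2}g_{N+2}\big]
  \nonumber\\
  &\quad+g_{N}\big[(1-N)y_{1}-Ng_{N-1}+\tfrac12N^{2}g_{N-1}\big]
  =N(\ell^{2}+\ell-2N^{2}).
\end{align}
The energy is thus determined through order $\varepsilon^{5}$ by
\begin{equation}\label{eq:implicit}
  \frac{\sinh^{2}\varepsilon E}{\varepsilon^{2}}-M^{2}
  =4m\omega Ne^{-\varepsilon E}
  \big[1-(3N+2\ell+1)\eta+(\ell^{2}+\ell-2N^{2})\eta^{2}
  +O(\varepsilon^{6})\big].
\end{equation}
In particular,
\begin{equation}\label{eq:second}
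  E=W-2\varepsilon m\omega N+\varepsilon^{2}
  \left[\frac{m^{2}(2W^{2}-m^{2})}{8W}-\frac{W^{3}}{6}
  -\frac{2m^{2}\omega^{2}N(2\ell+1)}{W}\right]+O(\varepsilon^{3}).
\end{equation}
The first two terms are Eq.~\eqref{eq:AS}.
The third shifts the wave $\ell+1$ relative to the wave $\ell$ by
$-4\varepsilon^{2}m^{2}\omega^{2}N/W$.

So far these are roots of truncated problems.
The truncation is not harmless, because $A_{k}-\mu$ changes sign again near
$k=\mu$.
We study the states located there before showing that the series describes
true eigenvalues.

\subsection{The ladder of additional levels}

Let $J_{>}$ be the restriction of $J$ to $k>N$.
For $q\ge0$ its eigenvalues are simple.
We denote by $\lambda_{j}(q)$ the one with $\lambda_{j}(0)=j$, and we show
that, for $j\to\infty$ and uniformly in $0\le q\le(N+\frac12)j$,
\begin{equation}\label{eq:ladder}
  \lambda_{j}'(q)=\frac1j+O(j^{-3/2}),\qquad
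  \lambda_{j}(q)=j+\frac qj+O(j^{-1/2}).
\end{equation}

Assume for the moment that $|\lambda_{j}-j|\le N+1$ at a given $q>0$.
Let $u$ be the real normalized eigenvector, with $u_{N}=0$, so that
\begin{equation}\label{eq:eig}
  B_{k}u_{k+1}+B_{k-1}u_{k-1}=(\lambda_{j}-A_{k})u_{k},\qquad k>N.
\end{equation}
All $B_{k}$ are $O(\sqrt j)$.
The function $k+q/k$ is convex, and evaluating it at $k=N+1$ and $k=j/2$
shows that $\lambda_{j}-A_{k}\ge cj$ between these points, for some $c>0$.
For large $j$, induction on Eq.~\eqref{eq:eig} then gives
\begin{equation}\label{eq:growth}
  |u_{k+1}|\ge2|u_{k}|>0,\qquad N<k\le j/2.
\end{equation}
The weight of $u$ on $k\le j/4$ is therefore exponentially small in $j$.
Using Eq.~\eqref{eq:eig} again,
\begin{equation}\label{eq:width}
  \Big[\sum_{k}(k+\ell-\lambda_{j})^{2}u_{k}^{2}\Big]^{1/2}
  \le\Big[\sum_{k}\frac{q^{2}}{k^{2}}u_{k}^{2}\Big]^{1/2}+2\sup_{k}B_{k}
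  =O(\sqrt j).
\end{equation}

Put $\theta_{k}=B_{k}u_{k}u_{k+1}$.
Multiply Eq.~\eqref{eq:eig} by $B_{k}u_{k+1}-B_{k-1}u_{k-1}$ and sum over
$k>N$.
The result is the identity that underlies the isospectrality of the Toda
flow \cite{Flaschka},
\begin{equation}\label{eq:virial}
  \sum_{k}\theta_{k}(A_{k+1}-A_{k})
  =\sum_{k}(B_{k-1}^{2}-B_{k}^{2})u_{k}^{2}-B_{N}^{2}u_{N+1}^{2}.
\end{equation}
Here $A_{k+1}-A_{k}=1-q/[k(k+1)]$ and
$B_{k-1}^{2}-B_{k}^{2}=q(\ell+1)/[k(k-1)]$.
The Hellmann-Feynman theorem gives
$q\lambda_{j}'=\sum_{k}(qu_{k}^{2}/k+\theta_{k})$.
Eliminating $\sum_{k}\theta_{k}$ with Eq.~\eqref{eq:virial}, we obtain
\begin{equation}
  \lambda_{j}'=\sum_{k}\frac{k+\ell}{k(k-1)}u_{k}^{2}
  +\sum_{k}\frac{\theta_{k}}{k(k+1)}-\frac{N+\ell+1}{N}u_{N+1}^{2}.
\end{equation}
By Eqs.~\eqref{eq:growth} and \eqref{eq:width}, the first sum is
$1/j+O(j^{-3/2})$, the second is $O(j^{-3/2})$, and the last term is
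exponentially small.
Integration from $q=0$ yields Eq.~\eqref{eq:ladder} for as long as our
assumption holds.
But Eq.~\eqref{eq:ladder} implies $|\lambda_{j}-j|\le N+\frac12+o(1)$, so by
continuity the assumption holds on the whole range.

Now take a fixed interval $[E_{1},E_{2}]$ disjoint from $[-m,m]$, and choose
$N$ so large that $y\le N$ on it.
By Eq.~\eqref{eq:ladder}, $J_{>}$ has $\mu+O(1)$ eigenvalues below $\mu$.
The same is true of $J$, by the min-max principle, since it has only
finitely many more rows and columns.
At least $\mu(E_{1})-\mu(E_{2})-O(1)$ of the functions $h_{j}$ therefore
change sign on the interval.
Their zeros are distinct, because the $\mu_{j}$ are.

\medskip\noindent\textbf{Result 3.}
\emph{As $\varepsilon\to0$, each partial wave has at least
$(E_{2}-E_{1})/(\varepsilon m\omega)-O(1)$ real eigenvalues in
$[E_{1},E_{2}]$.}

\medskip
The origin of these levels is visible in the free equation.
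There
$\mathcal{D}^{2}-M^{2}=(\mathcal{C}-m^{2})
[1+\varepsilon^{2}(\mathcal{C}+m^{2})/4]$, and the second factor vanishes
for $P_{i}P_{i}\simeq4\kappa^{2}$.
The ladder states are concentrated at $k\simeq\mu$, where
$4m\omega k\simeq4\kappa^{2}$.

\subsection{Real particle levels and complex antiparticle levels}

We now couple the level $N$ to the ladder.
Put $E_{c}=E^{(2)}$, $\mu_{c}=\mu(E_{c})$ and
$T(E)=J_{>}(q(E))-\mu(E)$.
By Eq.~\eqref{eq:ladder}, the eigenvalues of the self-adjoint operator
$T(E_{c})$ near zero have spacing $1+o(1)$.
Choose $j$ with $|\lambda_{j}(q(E_{c}))-\mu_{c}|\le2/3$.

Since $q'(E)=O(\varepsilon^{-2})$, there is a constant $c_{0}>0$ such that
$\|T(E)-T(E_{c})\|\le1/20$ on the complex disc
$|E-E_{c}|\le c_{0}\varepsilon^{2}$.
The circle of radius $5/6$ around the chosen eigenvalue encloses zero and no
other eigenvalue of $T(E_{c})$.
It stays at distance at least $1/7$ from zero and from the spectrum.
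Integrating the resolvent over this circle \cite{Kato} gives
\begin{equation}\label{eq:resolvent}
  T^{-1}=\frac{\Pi}{D}+R.
\end{equation}
Here $D(E)$ is the analytic continuation of $\lambda_{j}-\mu$ and $\Pi(E)$
is its rank-one projection.
The quantities $D$, $\Pi$ and $R$ are analytic on the disc and bounded
uniformly in $\varepsilon$.
Equation~\eqref{eq:ladder} gives $D'(E_{c})=\varepsilon\mu_{c}+O(1)$, and
Cauchy's estimate gives $D''=O(\varepsilon^{-4})$ on the disc of half the
radius.
Hence
\begin{equation}\label{eq:Dprime}
  D'=\varepsilon\mu_{c}\,[1+o(1)]\quad\text{on}\quad
  \Omega=\{|E-E_{c}|\le\varepsilon^{4}\}.
\end{equation}
Thus $D$ is injective on $\Omega$.
It is real on the real axis, so it has at most one zero in $\Omega$, and
that zero is real.

For bounded $k\ne N$, the entries $A_{k}-\mu$ are of exact order
$\varepsilon^{-2}$, while $B_{k}=O(\varepsilon^{-1})$.
The block $k<N$ of $J-\mu$ is therefore invertible.
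So is the restriction $T_{K}$ of $T$ to $N<k\le N+K$, where we fix $K\ge5$.
Let $e_{k}$ be the basis vectors, $n=N+K+1$, and $v=T_{K}^{-1}e_{N+1}$,
extended by zero.
Then
\begin{equation}
  Tv=e_{N+1}+\xi e_{n},\qquad
  \xi=\pm\frac{B_{N+1}\cdots B_{N+K}}{\det T_{K}}=O(\varepsilon^{K}).
\end{equation}
Applying $T^{-1}$ and using its symmetry gives
$(T^{-1})_{N+1,N+1}=v_{N+1}+\xi^{2}(T^{-1})_{nn}$.
The exact Schur complement of $J-\mu$ at $k=N$ is thus
$S_{K}-B_{N}^{2}\xi^{2}(T^{-1})_{nn}$.
By Eq.~\eqref{eq:resolvent}, the quantization condition for $D\neq 0$
becomes
\begin{equation}\label{eq:local}
  G(E)\,D(E)=\tau(E),\qquad
  G=S_{K}-B_{N}^{2}\xi^{2}R_{nn},\qquad
  \tau=B_{N}^{2}\xi^{2}\Pi_{nn}.
\end{equation}
Both $G-S_{K}$ and $\tau$ are $O(\varepsilon^{2K-2})$ on the larger disc.
For real $E$, Eq.~\eqref{eq:growth} gives $\Pi_{nn}=u_{n}^{2}>0$, so
\begin{equation}\label{eq:tau}
  \tau>0\quad\text{on the real axis}.
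\end{equation}

A zero of $D$ does not solve Eq.~\eqref{eq:local}, and it is not an
eigenvalue either.
Indeed, suppose $(J-\mu)u=0$ there.
Pairing the rows $k>N$ with the null vector of $T$ forces $u_{N}=0$.
The rows $k<N$ then give $u_{k}=0$ for $k<N$, and the remaining rows give
$u=0$.
The eigenvalues in $\Omega$ are therefore exactly the roots of
Eq.~\eqref{eq:local}.

From $S_{K}=(\mu/N)\Phi_{K}$ and Cauchy's estimate for $G-S_{K}$,
\begin{equation}\label{eq:Gprime}
  G'=\frac{\mu_{c}W}{2m\omega N}\,[1+o(1)]\quad\text{on }\Omega.
\end{equation}
So $G$ has exactly one zero $E_{G}$ in $\Omega$.
It is real, and
$E_{G}=E^{(K)}+O(\varepsilon^{2K})=E_{c}+O(\varepsilon^{6})$.
Consider the circles around $E_{G}$ with radii $\varepsilon^{K}$ and
$3\varepsilon^{K}$.
By Eq.~\eqref{eq:Dprime}, the values of $D$ on one circle differ from those
on the other by at least $\varepsilon^{K+1}\mu_{c}$.
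Hence $|D|\ge\varepsilon^{K+1}\mu_{c}/2$ on at least one of them.
On that circle $|GD|\ge c\,\varepsilon^{2K-3}>|\tau|$.
By Rouch\'e's theorem, Eq.~\eqref{eq:local} has one or two roots inside it,
according to whether the circle encloses a zero of $D$.
These roots lie within $O(\varepsilon^{K})$ of $E^{(K)}$.
Since $K$ can be taken arbitrarily large, Eq.~\eqref{eq:stab} shows that the
series of the levels is asymptotic to exact eigenvalues.

Let $W>0$.
A single root is real, because the roots are symmetric under conjugation.
If there are two, then $G$ and $D$ both increase along the real diameter of
the circle and both vanish on it.
So $GD-\tau$ is positive at both ends of the diameter, and it equals
$-\tau<0$ at $E_{G}$.
Both roots are then real.

Let $W<0$.
Now $G$ decreases along the real axis while $D$ increases.
Suppose that their zeros coincide.
Then $GD\le0$ on the real diameter of $\Omega$, and by Eq.~\eqref{eq:tau}
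there is no real root.
Rouch\'e's theorem on the boundary of $\Omega$ shows that there are exactly
two roots in $\Omega$.
They form a non-real conjugate pair, and by continuity this persists for
nearby $\varepsilon$.

It remains to show that the coincidence occurs.
The quantity $\mu_{c}$ increases continuously to infinity as $\varepsilon$
decreases to zero.
For a large integer $j$, take the interval of $\varepsilon$ on which
$|\mu_{c}-j-N|\le1/2$.
On this interval $j$ is an admissible choice above, and
Eqs.~\eqref{eq:ladder} and \eqref{eq:Dprime} give
\begin{equation}
  D(E_{G})=j+N-\mu_{c}+o(1).
\end{equation}
The left side is continuous in $\varepsilon$ and changes sign, so it
vanishes at some $\varepsilon_{j}\sim(jm\omega)^{-1/2}$.
We have proved the following.

\medskip\noindent\textbf{Result 4.}
\emph{For every $K\ge1$ and all sufficiently small $\varepsilon$, the
partial wave $\ell$ has an exact eigenvalue
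\begin{equation}
  E=E^{(K)}+O(\varepsilon^{2K+2}),
\end{equation}
which is real if $W>0$.
In particular, Eqs.~\eqref{eq:implicit} and \eqref{eq:second} hold for exact
eigenvalues.
If $W<0$, there are open intervals of $\varepsilon$, accumulating at zero,
on which the only eigenvalues of this partial wave within $\varepsilon^{4}$
of $E^{(2)}$ are a non-real conjugate pair.
Their imaginary parts are smaller than every power of $\varepsilon$.}

\medskip
The mechanism is the collision of two levels of opposite signature, as in
the Schiff-Snyder-Weinberg effect \cite{SSW}.
Here it distinguishes particles from antiparticles, because $G'$ has the
sign of $W$ while $D'$ is always positive.
In the windows of Result 4, no Hamiltonian that is self-adjoint in a
positive inner product can reproduce these levels.
The quasi-Hermitian description of Ref.~\cite{Uhdre} therefore does not
extend to the full equation.

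\section{Conclusions}
\label{sec:conclusions}

We have solved the 2D Dirac oscillator for the untruncated $\kappa$-Dirac
equation.
Its levels are given by Eq.~\eqref{eq:quantization} and its wave functions
by Eq.~\eqref{eq:wave}.
The spectrum of Ref.~\cite{AS} is recovered as the first order of an
asymptotic series, which Eq.~\eqref{eq:cf} generates to any order.
The rest energy remains infinitely degenerate, while the excited levels
split at order $\varepsilon^{2}$ and have finite multiplicity for every
$\varepsilon>0$.
The excited particle energies lie below $\kappa\ln(\kappa^{2}/m\omega)$.
Each partial wave also carries a dense ladder of additional states, whose
resonances with the antiparticle levels produce complex energies.

These results refer to the coupling $P_{i}P_{i}\to\pi_{i}\pi_{i}$ used in
Refs.~\cite{ASFR,AS,Uhdre}, and other prescriptions define different models.
The small-$\varepsilon$ estimates hold for fixed $N$ and $\ell$ and are not
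claimed to be uniform in them.
The condition \eqref{eq:quantization} also covers the interval $|E|<E_{0}$
and energies far from the real axis, but we have not classified its roots
there.

\end{document}
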